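\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Implicit-explicit schemes of arbitrary order for stiff fractional differential equations, with the optimal number of correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct implicit-explicit (IMEX) schemes of arbitrary order for nonlinear fractional differential equations of order $0<\beta<1$ with non-smooth solutions. The error bounds are independent of the stiffness, no expansion of the solution is assumed, and the computation of the starting values is included. For $N$ uniform steps and a $C^k$ nonlinearity, $k\ge2$, any order $q\in(\beta,k]$ is attained uniformly in time with $m\asymp N^{(q-\beta)/(k-\beta)}$ correction terms and $N+O(m)$ linear solves. A matching lower bound shows that this number of correction terms cannot be reduced. In particular, no fixed number of them gives second-order accuracy uniformly in the stiffness. The convergence results extend to multi-term equations.
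\end{abstract}

\section{Introduction}

Our goal is to determine the accuracy that implicit-explicit (IMEX) schemes with correction terms can reach for
\begin{equation}\label{eq:fde}
({}^CD_0^\beta u)(t)=Au(t)+f(t,u(t)),\quad t\in(0,T],\qquad u(0)=u_0 .
\end{equation}
Here ${}^CD_0^\beta$ is the Caputo derivative of order $0<\beta<1$, and the linear part $A$ may be arbitrarily stiff. In models of anomalous diffusion, $A$ is an elliptic operator or a discretization of one, so an error bound is useful only if it does not depend on the size of $A$.

Solutions of \eqref{eq:fde} are singular at $t=0$. On a uniform mesh $t_n=nh$, $h=T/N$, the classical remedy is to add Lubich's correction terms \cite{Lub86}, which make the quadrature exact for a few powers of $t$. Cao, Zeng, Zhang and Karniadakis \cite{CZZK} combined them with extrapolation and with Taylor expansion of $f$, and obtained the schemes IMEX-E and IMEX-T. For a scalar $A=\lambda$, their main results \cite[Theorems 2.5 and 2.6]{CZZK} read
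\begin{equation}\label{eq:old}
|u(t_n)-U_n|\le C\Big(\sum_{j=1}^m|u(t_j)-U_j|+h^q\Big),\qquad q\le2,
\end{equation}
with $q=2$ when the number $m$ of correction terms is large enough. The solution must have an expansion in known powers of $t$, and the starting values must be supplied. The proof needs $|\lambda|h^\beta<2^\beta$ and gives a constant that grows like $\exp(c|\lambda|^{1/\beta}T)$. This approach was developed further in \cite{ZTBK,ZSZZ,ZZJK}.

Other work gives bounds that are independent of the stiffness and assume only regularity of the data. For linear equations, corrected backward differentiation formulas (BDF) keep their order $p\le6$ at positive times \cite{JLZ17}, and known singular sources can be treated by smoothing \cite{ShiChen}. For nonlinear equations on uniform meshes, order $\beta$ uniformly in time was proved in \cite{JLZ18}. Wang and Zhou \cite{WangZhou} obtained order $\min\{p,1+2\beta-\epsilon\}$ at positive times for smooth initial data. Graded meshes give order $3-\beta$ for L2 schemes \cite{KopWang}; see \cite{FFN} for adaptive meshes for fractional ordinary differential equations. Arbitrary order for rough data was reached by the exponential convolution quadrature of Li and Ma \cite{LiMa}; see also \cite{LLMR,ZhangWang}. That method uses a graded mesh and contour quadrature, and the number of complex linear systems in each step grows with the required accuracy.

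In this work we keep the uniform mesh, the recurrence of IMEX-E and its single linear solve per step. We change the correction terms and add a starting procedure on $(0,t_m]$ that costs $O(m)$ solves. For every order $p$, every $f\in C^k$ with $2\le k\le p$, and every initial value, we prove
\begin{equation}\label{eq:new}
\|u(t_n)-U_n\|\le C\big(n^{-p}+t_n^{\beta-1}t_m\,m^{-k}\big),\qquad m<n\le N,
\end{equation}
and a corresponding bound for $n\le m$. The constant is independent of the stiffness, and the singular exponents are neither needed nor assumed to exist. We also prove that the last term in \eqref{eq:new} is unavoidable. This determines the number of correction terms: for $\beta<q\le k$,
\begin{quote}
\emph{order $q$, uniformly in time and in the stiffness, can be attained if and only if $m\gtrsim N^{(q-\beta)/(k-\beta)}$.}
\end{quote}
Thus \eqref{eq:old} with fixed $m$ and a constant independent of the stiffness is false for every $q>\beta$. On the other hand, for $f\in C^\infty$ and any $\epsilon>0$, every order is reached with $N^\epsilon$ correction terms. To our knowledge, neither bound was known.

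Several tools are borrowed. The kernel estimates follow the operational calculus of convolution quadrature \cite{Lub88,CLP}. The spline averages are one-sided versions, in time, of the smoothing operators of Kreiss, Thom\'ee and Widlund \cite{KTW}. Nested uniform meshes were used for memory terms in \cite{FGHL,FordSimpson}, and the lower bound uses the adversary argument of information-based complexity \cite{TWW}.

Section 2 derives the schemes and states the convergence theorems. Section 3 treats stability, and removes the step restriction and the exponential factor from \eqref{eq:old} for the original IMEX-E scheme. Section 4 covers Taylor linearization and multi-term equations. The examples in Section 5 give the lower bounds. Proofs are collected in Section 6, and Section 7 concludes.

\section{High-order IMEX schemes}

Let $X$ be a Banach space, complexified where necessary, and let $A$ be a closed linear operator in $X$. Put $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. We assume:
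\begin{itemize}
\item[(A1)] There are $\theta\in(\pi/2,\pi)$ and $\gamma\in[0,\beta]$ such that, for $z\in\Sigma_\theta$,
\[
\|(z^\beta-A)^{-1}\|\le M|z|^{-\beta},\qquad \|A(z^\beta-A)^{-1}u_0\|\le K|z|^{-\gamma}.
\]
\end{itemize}
The first inequality holds uniformly for all scalars $\lambda$ in a closed subsector of the stability sector $|\arg\lambda|>\beta\pi/2$. For nonpositive self-adjoint operators it holds with any $\theta<\pi$. The second inequality is no restriction, since it holds for every $u_0\in X$ with $\gamma=0$ and $K=(1+M)\|u_0\|$. If $u_0\in D(A)$, it holds with $\gamma=\beta$ and $K=M\|Au_0\|$.

Let $S(t)$ and $P(t)$ have the Laplace transforms $z^{\beta-1}(z^\beta-A)^{-1}$ and $(z^\beta-A)^{-1}$. A solution of \eqref{eq:fde} is a bounded continuous function $u:(0,T]\to X$ with
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tP(t-s)g(s)\dd s,\qquad g(t)=f(t,u(t)).
\end{equation}
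We suppose that a solution exists and that, for some $r\in(0,\infty]$ and some integer $k\ge2$:
\begin{itemize}
\item[(A2)] $\|f(t,v)-f(t,u(t))\|\le L\|v-u(t)\|$ whenever $\|v-u(t)\|\le r$;
\item[(A3)] $g\in C^k((0,T);X)$ and $\|g^{(j)}(t)\|\le Kt^{-j}$ for $0\le j\le k$.
\end{itemize}
Condition (A3) allows all terms $t^\sigma$ and $t^\sigma\log t$ with $\sigma>0$, and initial layers of any width. Both conditions follow from smoothness of $f$; compare \cite[Theorem 3.2]{LiMa}.

\begin{lem}\label{lem:reg}
Suppose that $(\tau,v)\mapsto f(e^\tau,v)$ and its derivatives up to order $k$ are bounded and uniformly continuous for $\tau\le\log T$ and $\|v\|<\sup_t\|u(t)\|+2$. Then (A2) and (A3) hold with $r=1$. The constants depend only on these bounds and on $\|u_0\|,M,\theta,\beta,k,T$.
\end{lem}

The lemma applies to every $f\in C^k([0,T]\times\mathbb R^d;\mathbb R^d)$, and to every scalar $C^k$ function acting pointwise on $X=L^\infty$.

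The quadrature weights are defined by $\delta(\zeta)^{-\beta}=\sum_{j\ge0}\omega_j\zeta^j$. We call a real rational function $\delta$ \emph{admissible of order $p$} if
\[
\delta(e^{-z})=z+O(z^{p+1})\quad(z\to0),\qquad \sup_{|\zeta|<1}|\arg\delta(\zeta)|<\theta,
\]
and if in $|\zeta|\le1$ it has no zero except $1$ and no pole except possibly a simple one at $-1$. The trapezoidal function $2(1-\zeta)/(1+\zeta)$ of \cite{CZZK} is admissible of order $2$. The BDF functions $\sum_{j=1}^p(1-\zeta)^j/j$, $p\le6$, are admissible when $\theta$ is close enough to $\pi$. The next lemma is a version of the existence of high-order $A(\alpha)$-stable methods \cite{GS}. Its proof gives a formula.

\begin{lem}\label{lem:delta}
For every $\theta>\pi/2$ and every $p\ge2$ there is an admissible function of order $p$.
\end{lem}

From now on $\delta$ is admissible of order $p\ge k$. Unless stated otherwise, constants $C,c$ depend only on $\beta,\gamma,\theta,M,K,L,T,k,p$ and $\delta$. In particular, they depend on $A$ only through the constants in (A1)--(A3).

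Write $\nabla F_n=F_n-F_{n-1}$. With the trapezoidal weights and $F_j=f(t_j,U_j)$, the IMEX-E scheme of \cite{CZZK} has the form
\begin{equation}\label{eq:imexe}
\begin{aligned}
U_n={}&u_0+h^\beta\sum_{j=0}^n\omega_{n-j}(AU_j+F_j)-h^\beta\omega_0\nabla^2F_n\\
&+h^\beta\sum_{j=0}^m\big(W_{n,j}AU_j+W'_{n,j}F_j\big),\qquad n>m,
\end{aligned}
\end{equation}
where $U_0=u_0$ and the starting weights $W_{n,j},W'_{n,j}$ depend on the chosen exponents but not on $h$ or $A$. The point values $F_0,\dots,F_m$ do not resolve a stiff initial layer, so we replace them by local averages.

Let $Q$ be the Taylor polynomial of degree $p-1$ of $(-\log\zeta/(1-\zeta))^p$ at $\zeta=1$. Define $\phi$ through its Laplace transform,
\begin{equation}\label{eq:phi}
\widehat\phi(z)=Q(e^{-2z})\Big(\frac{1-e^{-2z}}{2z}\Big)^p .
\end{equation}
Then $\phi$ is a continuous spline supported in $[0,4p]$. Since $\widehat\phi(z)=1+O(z^p)$,
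\begin{equation}\label{eq:moments}
\int\phi(x)\dd x=1,\qquad\int x^j\phi(x)\dd x=0\quad(1\le j<p).
\end{equation}
For $p=2$, $\phi$ is piecewise linear with values $0,1,-\frac12,0$ at $x=0,2,4,6$.

Let $10p\le m\le N$, and let $\widetilde g$ be a bounded, piecewise continuous approximation of $g$ on $(0,t_m]$. Put $b_n=\int_0^n\phi(x)\dd x$ and
\begin{equation}\label{eq:G}
\begin{aligned}
G_j&=\int_0^j\phi(j-x)\,\widetilde g(hx)\dd x, & Y_j&=0, && 1\le j\le m,\\
G_j&=f(t_j,V_j), & Y_j&=\nabla^pG_j, && j>m.
\end{aligned}
\end{equation}
The IMEX scheme with smoothed correction terms (\textbf{IMEX-S}) is
\begin{equation}\label{eq:scheme}
V_n=b_nu_0+h^\beta\sum_{j=1}^n\omega_{n-j}(AV_j+G_j)-h^\beta\omega_0Y_n,\qquad1\le n\le N.
\end{equation}
For $n>m$ we have $b_n=1$, and $G_n$ cancels on the right. Each step is therefore one linear solve with $I-h^\beta\omega_0A$, which is invertible by (A1). The $m$ correction terms are $G_1,\dots,G_m$, and the values $V_1,\dots,V_m$ are auxiliary.

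\begin{thm}[Convergence with given starting data]\label{thm:sweep}
Assume (A1)--(A3) with $r=\infty$. Let $Nh\le T$, and put
$\varepsilon=\sup_{0<s\le t_m}(s/t_m)^\beta\|\widetilde g(s)-g(s)\|$. Then
\[
\|u(t_n)-V_n\|\le C\big(t_n^\gamma n^{-p}+t_n^{\beta-1}t_m(m^{-k}+\varepsilon)\big),\qquad m<n\le N .
\]
\end{thm}

We compute $\widetilde g$ by the same scheme on shorter intervals. Put $\Lambda=\lceil(p/\beta)\log_2m\rceil$ and
\[
T_\ell=2^{-\ell}t_m,\qquad m_\ell=\max\{10p,\lceil m/\ell^2\rceil\},\qquad h_\ell=T_\ell/m_\ell,\qquad1\le\ell\le\Lambda .
\]
Set $\widetilde g=0$ on $(0,T_\Lambda]$. For $\ell=\Lambda,\Lambda-1,\dots,1$, do the following.
\begin{enumerate}
\item Run \eqref{eq:G}--\eqref{eq:scheme} from $n=1$, with $(h,m,N)$ replaced by $(h_\ell,m_\ell,2m_\ell)$. This uses $\widetilde g$ only on $(0,T_\ell]$.
\item Define $\widetilde g$ and $\widetilde u$ on $(T_\ell,2T_\ell]$ by interpolating the computed $G_j$ and $V_j$, $m_\ell<j\le2m_\ell$. On the cell $((j-1)h_\ell,jh_\ell]$, use the polynomial through $p$ consecutive such nodes that include $jh_\ell$.
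\end{enumerate}
Finally, run \eqref{eq:G}--\eqref{eq:scheme} with $h=T/N$. Set $U_n=\widetilde u(t_n)$ for $1\le n\le m$ and $U_n=V_n$ for $n>m$.

All integrands in \eqref{eq:G} are piecewise polynomials, so the integrals are computed exactly. The whole method takes at most $N+4m+20p\Lambda=N+O(m)$ linear solves, and no more evaluations of $f$ than that. By comparison, the starting values in \cite[Example 5.2]{CZZK} are computed with step $h^2$, which takes $m/h$ steps.

\begin{thm}[Convergence of IMEX-S]\label{thm:main}
Assume (A1)--(A3). There is $m_*$, depending only on $r$ and the parameters on which $C$ depends, such that for $m_*\le m\le N$,
\[
\|u(t_n)-U_n\|\le C
\begin{cases}
t_n^\gamma\big(\log_2\frac{2m}n\big)^{2p}m^{-p}+t_m^\beta m^{-k},&1\le n\le m,\\[3pt]
t_n^\gamma n^{-p}+t_n^{\beta-1}t_m\,m^{-k},&m<n\le N.
\end{cases}
\]
If $r=\infty$, one can take $m_*=10p$. No condition links $h$ to $A$.
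\end{thm}

\begin{cor}[Number of correction terms]\label{cor:main}
Under the assumptions of Theorem \ref{thm:main} the following hold, with $C$ depending also on $q$.
\begin{itemize}
\item[(i)] Let $\beta<q\le k$ and $m\ge N^{(q-\beta)/(k-\beta)}$. If $\gamma=\beta$, or if $p>q(k-\beta)/(q-\beta)$, then
\[
\max_{1\le n\le N}\|u(t_n)-U_n\|\le Ch^q .
\]
\item[(ii)] Let $1\le q\le k$ and $m\ge N^{(q-1)/(k-1)}$. Then $\|u(T)-U_N\|\le Ch^q$.
\end{itemize}
\end{cor}

By Lemma \ref{lem:delta}, the condition on $p$ in (i) can always be met. For example, $k=4$, $p=6$ and $m=\lceil\sqrt N\rceil$ give uniform second-order accuracy for every $\beta$ and every $u_0\in X$, with $N+O(\sqrt N)$ solves. Section 5 shows that both thresholds for $m$ are sharp.

\section{Stability of IMEX schemes}

The response of \eqref{eq:scheme} to perturbations is described by the operators $P_n$ and $R_n$ in
\begin{equation}\label{eq:PR}
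\sum_{n\ge0}P_n\zeta^n=(w^\beta-A)^{-1},\qquad\sum_{n\ge0}R_n\zeta^n=w^\beta(w^\beta-A)^{-1},\qquad w=\frac{\delta(\zeta)}h .
\end{equation}
Note that $P_0=h^\beta\omega_0R_0$. The first two bounds below are classical when $\delta$ has no pole on the unit circle \cite{Lub88,CLP}. We need them for the trapezoidal function as well.

\begin{thm}[Linear stability]\label{thm:stab}
Under (A1), for all $h>0$ and $n\ge0$,
\[
\|P_n\|\le Ch^\beta(n+1)^{\beta-1},\qquad\|R_n\|\le C(n+1)^{-1}.
\]
If $A=\lambda$ is a scalar and $\delta$ is the trapezoidal function, then also $\sum_n|R_n|\le C$.
\end{thm}

This improves \eqref{eq:old} for the unmodified scheme. Under the hypotheses of \cite[Theorem 2.5]{CZZK}, it is shown in \cite[Section 6]{CZZK} that
\begin{equation}\label{eq:W}
|W_{n,j}|+|W'_{n,j}|\le C_Wn^\beta,\qquad1\le j\le m .
\end{equation}

\begin{thm}[Unconditional error bound for IMEX-E]\label{thm:old}
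Let $A=\lambda$ be a scalar and $m\ge1$. Assume (A1), (A2) with $r=\infty$, and \eqref{eq:W}. Let $\tau_n$ be the residual of the exact solution in \eqref{eq:imexe}. Then, for every $h=T/N$ with $N>m$, the solution of \eqref{eq:imexe} satisfies
\[
|u(t_n)-U_n|\le C\Big((1+|\lambda|)\sum_{j=1}^m|u(t_j)-U_j|+\max_{m<j\le N}|\tau_j|\Big).
\]
Here $C$ depends also on $C_W$, but not on $\lambda$.
\end{thm}

The estimate $\tau_n=O(h^q)$ of \cite{CZZK} now gives \eqref{eq:old} without a step restriction. Its constant still involves $\lambda$ and the expansion coefficients of the solution. Example \ref{ex:linear} shows that this dependence cannot be removed.

\section{Extensions}

As in IMEX-T, we can linearize $f$ by Taylor expansion. The extrapolated value $V_n^*=V_n-\nabla^pV_n$ depends only on $V_{n-1},\dots,V_{n-p}$. For $n>m$, replace $Y_n$ in \eqref{eq:G} by
\begin{equation}\label{eq:taylor}
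Y_n=f(t_n,V_n)-f(t_n,V_n^*)-\partial_uf(t_n,V_n^*)(V_n-V_n^*).
\end{equation}
Then \eqref{eq:scheme} is again linear in $V_n$.

We can also treat the multi-term equation
\begin{equation}\label{eq:multi}
{}^CD_0^\alpha u+{}^CD_0^\beta u=Au+f(t,u),\qquad0<\alpha<\beta,
\end{equation}
for which \cite{CZZK} gives schemes without a convergence proof. Its solution is defined by \eqref{eq:mild}, where $S$ and $P$ now have the transforms $z^{-1}s(z)(s(z)-A)^{-1}$ and $(s(z)-A)^{-1}$, with $s(z)=z^\alpha+z^\beta$. Let $\delta(\zeta)^{\alpha-\beta}=\sum_j\omega'_j\zeta^j$, and add to the left side of \eqref{eq:scheme} the term
\begin{equation}\label{eq:multiterm}
h^{\beta-\alpha}\sum_{j=1}^n\omega'_{n-j}(V_j-b_ju_0).
\end{equation}

\begin{thm}\label{thm:ext}
Theorems \ref{thm:sweep} and \ref{thm:main} and Corollary \ref{cor:main} also hold in each of the following cases.
\begin{itemize}
\item[(i)] The scheme uses \eqref{eq:taylor}, $f$ is differentiable in $u$ with $\|\partial_uf\|\le L$ everywhere, and $h\le h_0$. Here $h_0>0$ depends only on the parameters on which $C$ depends.
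\item[(ii)] The scheme with \eqref{eq:multiterm} is applied to \eqref{eq:multi}. Lemma \ref{lem:reg} remains valid, and the constants depend also on $\alpha$.
\end{itemize}
\end{thm}

\section{Examples}

We give two examples whose errors can be bounded from below analytically.

\begin{exm}[Stiff linear equation]\label{ex:linear}
Let $f=0$, $A=\lambda=-\mu h^{-\beta}$ and $u_0=h^\beta/\mu$, with $\mu>0$. Then $|Au_0|=1$, so (A1) holds with $\gamma=\beta$ uniformly in $h$. The solution is $u(t_j)=u_0E_\beta(-\mu j^\beta)$, where $E_\beta$ is the Mittag-Leffler function. IMEX-E and IMEX-T coincide here. With exact starting values, \eqref{eq:imexe} gives $(1+\mu\omega_0)(u(t_{m+1})-U_{m+1})=u_0Z(\mu)$, where
\[
Z(\mu)=(1+\mu\omega_0)E_\beta(-\mu(m+1)^\beta)-1+\mu\sum_{j=0}^m(\omega_{m+1-j}+W_{m+1,j})E_\beta(-\mu j^\beta).
\]
The entire function $Z$ is not identically zero. Indeed, $E_\beta(x^\beta)\sim e^x/\beta$ as $x\to\infty$, so its first term dominates as $\mu\to-\infty$. Fix $\mu>0$ with $Z(\mu)\ne0$. The error at $t_{m+1}$ is then a nonzero constant times $h^\beta$. Thus, for any fixed $m$ and any choice of exponents, the order of these schemes, uniformly in $n$ and $\lambda$, is at most $\beta$.
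\end{exm}

\begin{exm}[Stiff nonlinear system]\label{ex:system}
In $\mathbb R^2$ with the maximum norm, let $u=(x,y)$ solve
\begin{equation}\label{eq:system}
{}^CD_0^\beta x=\lambda x,\qquad{}^CD_0^\beta y=\varphi(x),\qquad u_0=(1,0).
\end{equation}
Here $\lambda<0$, $\varphi\in C_c^\infty(\mathbb R)$, and $|\varphi^{(j)}|\le1$ for $0\le j\le k$. Take $A=\operatorname{diag}(\lambda,0)$ and $f(x,y)=(0,\varphi(x))$. By Lemma \ref{lem:reg}, these problems satisfy (A1)--(A3) with $\gamma=0$, $r=\infty$ and common constants.
\end{exm}

Let $\kappa$ be a positive integer. A \emph{method of type $(m,\kappa)$} is any deterministic rule that produces $U_0,\dots,U_N$ from the following information:
\begin{itemize}
\item $A$, $u_0$, and the exact solution on all of $[0,t_m]$;
\item the values and derivatives of $f$ at $U_0,\dots,U_N$;
\item the values and derivatives of $f$ at no more than $\kappa m$ further points, which may be chosen adaptively.
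\end{itemize}
IMEX-E and IMEX-T with exact starting values are of this type, whatever their weights. So is IMEX-S, with $\kappa$ depending only on $p$ and $\beta$. Nonlinear rules and exact evaluation of functions of $A$ are allowed.

\begin{thm}[Lower bound]\label{thm:lower}
There are $c_0,c>0$, depending only on $\beta,k,\kappa$, with the following property. Let $1\le m\le N/2$, and apply a method of type $(m,\kappa)$ to \eqref{eq:system} with $\lambda=-t_m^{-\beta}$. Then either $\max_n\|u(t_n)-U_n\|>c_0$ for $\varphi=0$, or
\[
\sup_\varphi\|u(t_n)-U_n\|\ge c\,t_n^{\beta-1}t_m\,m^{-k}\qquad\text{for all }2m\le n\le N .
\]
\end{thm}

For a method that converges uniformly on this family, the first alternative is excluded when $h$ is small. Taking $n=2m$, an error $O(h^q)$ at all mesh points forces $h^\beta m^{\beta-k}=O(h^q)$, that is, $m\gtrsim N^{(q-\beta)/(k-\beta)}$. Taking $n=N$, an error $O(h^q)$ at time $T$ forces $m\gtrsim N^{(q-1)/(k-1)}$. These are the thresholds of Corollary \ref{cor:main}.

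The choice $m=\lfloor N/2\rfloor$ shows that no deterministic method with $O(N)$ evaluations of $f$, on any internal mesh, has maximum error $o(N^{-k})$ on this family. IMEX-S attains $O(N^{-k})$ by the case $q=k$ of the corollary.

\section{Proofs}

We use the following standard fact; see \cite{Lub88,CLP}. If $H$ is analytic in $\Sigma_\theta$ and $\|H(z)\|\le B|z|^{-\nu}$ with $\nu>0$, then $H$ is the Laplace transform of a smooth function $\mathcal K$ on $(0,\infty)$, and
\begin{equation}\label{eq:laplace}
\|\mathcal K^{(j)}(t)\|\le C_jBt^{\nu-1-j},\qquad j\ge0 .
\end{equation}
We write $I^i$ for $i$-fold integration from $0$. Two lemmas come first.

\begin{lem}\label{lem:kernel}
Let $H$ be analytic in $\Sigma_\theta$ with values in a Banach space, and let $\|H(z)\|\le B|z|^{-\mu}$ with $0\le\mu<1$. Write $H(\delta(\zeta)/h)=\sum_nH_n\zeta^n$. Then, with $C$ depending also on $\mu$,
\begin{equation}\label{eq:Hn}
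\|H_n\|\le CBh^\mu(n+1)^{\mu-1}.
\end{equation}
Put $\mathcal H(t)=h^{-1}\sum_nH_n\phi(t/h-n)$. For an integer $0\le i\le p$ with $\mu+i>0$, let $\mathcal K_i$ have the transform $z^{-i}H(z)$. Then
\begin{equation}\label{eq:kernel}
\|I^i\mathcal H(t)-\mathcal K_i(t)\|\le CBt^{\mu+i-1}\min\{1,(h/t)^p\},\qquad t>0 .
\end{equation}
\end{lem}

\begin{proof}
Replacing $H(z)$ by $B^{-1}h^{-\mu}H(z/h)$, we may take $B=h=1$. Let $d(z)=\operatorname{dist}(z,\pi\ii\mathbb Z)$. For a small $a>0$ put
\[
\Omega=\{x+\ii y:\ -a\operatorname{dist}(y,\pi\mathbb Z)\le x\le1\}\setminus\pi\ii\mathbb Z,
\]
and let $\mathcal C$ be the left boundary of $\Omega$, oriented upwards. On $\mathcal C$ we have $\operatorname{Re}z\le-c\,d(z)$.

In a strip around the imaginary axis, the logarithmic derivative of $\delta(e^{-z})$ is bounded by $C/d(z)$. Moving horizontally from that axis to $\mathcal C$ therefore changes $\arg\delta(e^{-z})$ by at most $Ca$. Hence we can fix $a$ and $\theta_1<\theta$ so that
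\begin{equation}\label{eq:geometry}
z\in\Sigma_{\theta_1},\qquad\delta(e^{-z})\in\Sigma_{\theta_1},\qquad|\delta(e^{-z})|\ge c\,d(z)\qquad(z\in\Omega).
\end{equation}
Let $\mathcal C'$ be the part of $\mathcal C$ with $-\pi/2\le\operatorname{Im}z\le3\pi/2$. Cauchy's formula and periodicity give
\begin{equation}\label{eq:cauchy}
H_n=\frac1{2\pi\ii}\int_{\mathcal C'}e^{nz}H(\delta(e^{-z}))\dd z .
\end{equation}
The contour may pass through $0$ and $\pi\ii$, because the integrand is $O(d^{-\mu})$ there. On $\mathcal C'$ the integrand is bounded by $Ce^{-cnd}d^{-\mu}$, and \eqref{eq:Hn} follows.

For $t\le8p$ we have $\|\mathcal H(t)\|\le C$, so \eqref{eq:kernel} follows from \eqref{eq:laplace}. Let $t>8p$. By \eqref{eq:moments}, \eqref{eq:laplace} and Taylor's formula,
\[
\|(\phi*\mathcal K_i)(t)-\mathcal K_i(t)\|\le Ct^{\mu+i-1-p}.
\]
It remains to bound the continuous function $I^i\mathcal H-\phi*\mathcal K_i$, whose transform is
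\[
\Theta(z)=z^{-i}\,\widehat\phi(z)\,\big[H(\delta(e^{-z}))-H(z)\big].
\]
By \eqref{eq:phi}, $|\widehat\phi(z)|\le C(d(z)/|z|)^p$ in $\Omega$. By \eqref{eq:geometry}, the bracket is bounded by $Cd(z)^{-\mu}$. Near $z=0$ it is bounded by $C|z|^{p-\mu}$, because $\delta(e^{-z})-z=O(z^{p+1})$ and $\|H'(z)\|\le C|z|^{-\mu-1}$ in closed subsectors. Since $p\ge2$ and $d$ is bounded in $\Omega$, we obtain
\[
\|\Theta(z)\|\le C\,d(z)^{p-\mu-i}(1+|z|)^{-2},\qquad z\in\Omega .
\]
As $p-\mu-i>-1$, the inversion integral can be moved from $\operatorname{Re}z=1$ to $\mathcal C$. Summing over the segments of $\mathcal C$ bounds it by
\[
C\int_0^\infty e^{-cts}s^{p-\mu-i}\dd s\le Ct^{\mu+i-1-p}.\qedhere
\]
\end{proof}

The second lemma is a standard Gronwall inequality; see \cite{DixonMcKee}.

\begin{lem}\label{lem:gronwall}
Let $\nu\in\{\beta,1\}$ and $t_N\le T$. If
\[
0\le y_n\le Bt_n^{\nu-1}+C_0h^\beta\sum_{j=1}^{n-1}(n-j)^{\beta-1}y_j,\qquad1\le n\le N,
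\]
then $y_n\le CBt_n^{\nu-1}$, where $C$ depends only on $C_0,\beta,T$.
\end{lem}

\begin{proof}
Let $\psi_n=t_n^{\nu-1}e^{at_n}$. Since $e^{-x}\le x^{-\beta/2}$ for $x>0$,
\[
h^\beta\sum_{j=1}^{n-1}(n-j)^{\beta-1}\psi_j\le a^{-\beta/2}e^{at_n}h\sum_{j=1}^{n-1}t_{n-j}^{\beta/2-1}t_j^{\nu-1}\le C(T/a)^{\beta/2}\psi_n .
\]
Choose $a$ with $C_0C(T/a)^{\beta/2}\le\frac12$. Then $y_n\le2B\psi_n$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The first two bounds are \eqref{eq:Hn} with $\mu=\beta$ and $\mu=0$. For the last one, let $\xi=\lambda h^\beta$. The case $\xi=0$ is trivial. Otherwise $R_n$ is given by \eqref{eq:cauchy} with $H(z)=z^\beta/(z^\beta-\xi)$, and (A1) yields
\[
|H(z)|\le C|z|^\beta/|\xi|,\qquad|H(z)-1|\le C|\xi|/|z|^\beta .
\]
Split $\mathcal C'$ at $\operatorname{Im}z=\pi/2$. We have $|\delta(e^{-z})|\asymp d(z)$ on the lower half and $|\delta(e^{-z})|\asymp1/d(z)$ on the upper half. The integral of $e^{nz}$ over either half is $O(e^{-cn})$, so we may replace $H$ by $H-1$ there at this cost. For $n\ge1$, each half therefore contributes at most
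\[
Cn^{-1}\min\{bn^\beta,(bn^\beta)^{-1}\}+Ce^{-cn},
\]
with $b=|\xi|$ and $b=1/|\xi|$, respectively. The sum over $n$ is bounded independently of $b$.
\end{proof}

Next we estimate the error when exact averages of $g$ are used at every step. Put
\[
\bar g_j=\int_0^j\phi(j-x)g(hx)\dd x,\qquad\bar V_n=\sum_{j=1}^n\big(R_{n-j}b_ju_0+P_{n-j}\bar g_j\big).
\]

\begin{lem}\label{lem:linear}
Under (A1) and (A3), $\|\bar V_n-u(t_n)\|\le C(t_n^\gamma n^{-p}+t_n^\beta n^{-k})$ for $4p\le n\le N$.
\end{lem}

\begin{proof}
Write $t=t_n$. First apply Lemma \ref{lem:kernel} to $H(z)=A(z^\beta-A)^{-1}u_0$, with $\mu=\gamma$ and $i=1$. Since $H(z)=z^\beta(z^\beta-A)^{-1}u_0-u_0$ and $b_n=1$, we have
\[
\mathcal K_1(t)=S(t)u_0-u_0,\qquad I^1\mathcal H(t)=\sum_{j=1}^nR_{n-j}b_ju_0-u_0 .
\]
So the terms containing $u_0$ differ by at most $Ct^\gamma n^{-p}$.

Now apply the lemma to $H(z)=(z^\beta-A)^{-1}$, with $\mu=\beta$, and put $D_i=I^i(\mathcal H-P)$. The remaining difference is exactly $\int_0^tD_0(s)g(t-s)\dd s$. After $k$ integrations by parts on $(0,t/2)$, it equals
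\[
\int_{t/2}^tD_0(s)g(t-s)\dd s+\sum_{i=1}^kD_i(t/2)g^{(i-1)}(t/2)+\int_0^{t/2}D_k(s)g^{(k)}(t-s)\dd s .
\]
By \eqref{eq:kernel} and (A3), the first two terms are bounded by $Ct^\beta n^{-p}$. Since $k\le p$, \eqref{eq:kernel} also gives $\|D_k(s)\|\le Ch^ks^{\beta-1}$. The last term is therefore bounded by $Ct^\beta n^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sweep}]
Let $e_n=V_n-u(t_n)$ and $\Delta_j=G_j-\bar g_j$. Solving \eqref{eq:scheme} by generating functions gives
\begin{equation}\label{eq:error}
e_n=\bar V_n-u(t_n)+\sum_{j=1}^nP_{n-j}\Delta_j-h^\beta\omega_0\sum_{j=m+1}^nR_{n-j}Y_j ,
\end{equation}
where $Y_j=\nabla^p\Delta_j+\nabla^p\bar g_j$ for $j>m$.

For $j>m\ge10p$, the quantities $\bar g_j$ and $\nabla^p\bar g_j$ involve $g$ only on $[t_j/2,t_j]$. Taylor's formula, \eqref{eq:moments} and (A3) give $\|\bar g_j-g(t_j)\|+\|\nabla^p\bar g_j\|\le Cj^{-k}$. With (A2) and the definition of $\varepsilon$, we get
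\begin{equation}\label{eq:Delta}
\|\Delta_j\|\le C\varepsilon(m/j)^\beta\quad(j\le m),\qquad\|\Delta_j\|\le L\|e_j\|+Cj^{-k}\quad(j>m).
\end{equation}
Splitting the sums at $j=n/2$ shows that
\begin{equation}\label{eq:sums}
\begin{aligned}
h^\beta\sum_{j=1}^{\min\{m,n\}}(n-j+1)^{\beta-1}(m/j)^\beta&\le Ct_n^{\beta-1}t_m,\\
h^\beta\sum_{j=m+1}^n(n-j+1)^{\beta-1}j^{-k}&\le Ct_n^{\beta-1}t_m\,m^{-k}.
\end{aligned}
\end{equation}

Let $n>m$. The total coefficient of $\Delta_n$ in \eqref{eq:error} is $P_0-h^\beta\omega_0R_0=0$. By Theorem \ref{thm:stab}, the total coefficient of $\Delta_j$ for $j<n$ has norm at most $Ch^\beta(n-j)^{\beta-1}$. Also $t_n^\beta n^{-k}\le t_n^{\beta-1}t_mm^{-k}$. With $B=t_m(m^{-k}+\varepsilon)$, Lemma \ref{lem:linear}, \eqref{eq:Delta} and \eqref{eq:sums} therefore yield
\begin{equation}\label{eq:recursion}
\|e_n\|\le C_1t_n^\gamma n^{-p}+CBt_n^{\beta-1}+Ch^\beta\sum_{j=m+1}^{n-1}(n-j)^{\beta-1}\|e_j\| .
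\end{equation}
Put $y_n=\max\{0,\|e_n\|-C_1t_n^\gamma n^{-p}\}$ for $n>m$, and $y_n=0$ for $n\le m$. Since $t_j^\gamma j^{-p}\le Cj^{-k}$, the second bound in \eqref{eq:sums} shows that $y_n$ satisfies the hypothesis of Lemma \ref{lem:gronwall}, with $\nu=\beta$ and $CB$ in place of $B$. Hence $y_n\le CBt_n^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $r=\infty$. Put $T_0=t_m$, $\eta=t_m^\beta m^{-k}$ and
\[
\eta_\ell=\sup_{0<s\le T_\ell}s^\beta\|\widetilde g(s)-g(s)\|,\qquad0\le\ell\le\Lambda .
\]
The choices of $\Lambda$ and $m_\ell$ give
\[
\eta_\Lambda\le KT_\Lambda^\beta\le K\eta,\qquad T_\ell^\beta m_\ell^{-k}\le2^{-\ell\beta}\ell^{2k}\eta\le C\eta .
\]
Let $x_\ell$ be the largest error of run $\ell$ at its nodes in $(T_\ell,2T_\ell]$. Theorem \ref{thm:sweep}, with $\varepsilon=T_\ell^{-\beta}\eta_\ell$, shows that
\begin{equation}\label{eq:level}
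x_\ell\le C\big(T_\ell^\gamma m_\ell^{-p}+T_\ell^\beta m_\ell^{-k}+\eta_\ell\big).
\end{equation}
The interpolation in step 2 has a Lebesgue constant depending only on $p$, and it reproduces polynomials of degree less than $p$. By (A2) and (A3),
\[
\|\widetilde g-g\|\le C(m_\ell^{-k}+x_\ell)\le C(m_\ell^{-k}+\eta_\ell)\qquad\text{on }(T_\ell,2T_\ell].
\]
Hence, for some $C_2\ge K$,
\[
\eta_{\ell-1}\le\max\{\eta_\ell,\ C_2\eta+C_2T_\ell^\beta\eta_\ell\}.
\]
The numbers $\eta'_\ell=\max\{\eta_\ell,C_2\eta\}$ thus satisfy $\eta'_{\ell-1}\le(1+C_2T_\ell^\beta)\eta'_\ell$ and $\eta'_\Lambda=C_2\eta$. Since $\sum_\ell T_\ell^\beta\le CT^\beta$, we conclude that $\eta_\ell\le C\eta$ for all $\ell$, with $C$ independent of $\Lambda$. In the final run, therefore, $\varepsilon=t_m^{-\beta}\eta_0\le Cm^{-k}$. Theorem \ref{thm:sweep} gives the assertion for $n>m$.

For $n\le m$, write $u=Su_0+v$ with $v(t)=\int_0^1tP(t(1-x))g(tx)\dd x$. By \eqref{eq:laplace}, (A1), (A3) and differentiation under the integral,
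\begin{equation}\label{eq:ureg}
\|(Su_0)^{(p)}(t)\|\le Ct^{\gamma-p},\qquad\|v^{(k)}(t)\|\le Ct^{\beta-k}.
\end{equation}
Together with \eqref{eq:level}, this gives $\|\widetilde u-u\|\le C(T_\ell^\gamma\ell^{2p}m^{-p}+\eta)$ on $(T_\ell,2T_\ell]$. As $T_\Lambda<h$, the point $t_n$ lies in one of these intervals, and then $\ell\le\log_2(2m/n)$. This proves the assertion for $n\le m$.

If $r<\infty$, replace $f(t,v)$ by $f(t,u(t)+\pi_r(v-u(t)))$, where $\pi_r$ is the radial retraction onto the ball of radius $r$. This leaves $u$ and $g$ unchanged, and (A2) now holds globally. By what we have proved, every point at which the modified function is evaluated lies within $C(\Lambda^{2p}m^{-p}+m^{-k})$ of the solution. This is at most $r$ for $m\ge m_*$. The modified and the original computations then coincide, step by step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases of Theorem \ref{thm:main}, the second term is at most $t_m^\beta m^{-k}=T^\beta N^{-\beta}m^{\beta-k}$. In (i) this is at most $T^\beta N^{-q}$. If $\gamma=\beta$, the first term is at most $Ct_m^\beta m^{-p}\le Ct_m^\beta m^{-k}$. In general it is at most $C(\log_22m)^{2p}m^{-p}$, which is $O(N^{-q})$ under the stated condition on $p$. For (ii), the bound at $n=N$ is at most $C(N^{-p}+N^{-1}m^{1-k})\le CN^{-q}$.
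\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:old}]
Put $e_j=U_j-u(t_j)$ and $\Delta_j=F_j-g(t_j)$ for $j\ge1$, and let both vanish for $j\le0$. Define $d_n$ for $n\ge1$ by
\[
e_n=h^\beta\sum_{j=1}^n\omega_{n-j}(\lambda e_j+\Delta_j)-h^\beta\omega_0\nabla^2\Delta_n+d_n .
\]
Let $B$ be the expression in parentheses in the theorem. Then $|d_n|\le CB$. For $n>m$ this follows from \eqref{eq:imexe} and \eqref{eq:W}, and for $n\le m$ it follows from the definition of $d_n$ and the boundedness of the $\omega_j$. Solving for $e_n$ gives
\[
e_n=\sum_{j=1}^n\big(R_{n-j}d_j+P_{n-j}\Delta_j-h^\beta\omega_0R_{n-j}\nabla^2\Delta_j\big).
\]
Again $\Delta_n$ cancels. Theorem \ref{thm:stab} yields $|e_n|\le CB+Ch^\beta\sum_{j<n}(n-j)^{\beta-1}|e_j|$, and Lemma \ref{lem:gronwall} with $\nu=1$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(i) The operator $I-h^\beta\omega_0(A+\partial_uf)$ is invertible if $L\|P_0\|<1$, which holds for $h\le h_0$. Identity \eqref{eq:error} and the bounds \eqref{eq:Delta} remain valid. By \eqref{eq:taylor} and \eqref{eq:ureg},
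\[
\|Y_j\|\le2L\|\nabla^pV_j\|\le C\Big(j^{-k}+\sum_{l=0}^p\|e_{j-l}\|\Big),\qquad j>m .
\]
For $m-p<j\le m$, \eqref{eq:error}, \eqref{eq:sums} and Lemma \ref{lem:linear} give $\|e_j\|\le C(m^{-k}+\varepsilon)$. For $n>m$, these $p$ values contribute at most
\[
Ch^\beta(n-m)^{-1}(m^{-k}+\varepsilon)\le Ct_n^{\beta-1}t_m(m^{-k}+\varepsilon)
\]
to \eqref{eq:error}. The terms containing $e_n$ on the right are bounded by $Ch^\beta\|e_n\|$, and are absorbed if $h_0$ is small. Thus \eqref{eq:recursion} holds. All steps of the starting procedure satisfy $h_\ell\le\ell^22^{-\ell}h\le2h$, so the remaining arguments apply after halving $h_0$.

(ii) For $z\in\Sigma_\theta$, the arguments of $z^\alpha$ and $z^\beta$ differ by less than $(\beta-\alpha)\pi$. Hence $|\arg s(z)|<\beta\theta$ and $|s(z)|\ge c|z|^\beta$, so both bounds in (A1) hold with $s(z)$ in place of $z^\beta$ on the left. Replace $(w^\beta-A)^{-1}$ by $(s(w)-A)^{-1}$ in \eqref{eq:PR}. The generating functions of the scheme satisfy
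\[
V=\big(I+A(s(w)-A)^{-1}\big)bu_0+(s(w)-A)^{-1}\big(G-h^\beta\omega_0w^\beta Y\big).
\]
Define the $u_0$-part of $\bar V_n$ by the first summand. The identity $P_0=h^\beta\omega_0R_0$, the bounds on $P_n$ and $R_n$, Lemma \ref{lem:linear}, \eqref{eq:error} and \eqref{eq:ureg} then hold with the same proofs. These are all that the convergence proofs use. The proof of Lemma \ref{lem:reg} below uses only \eqref{eq:mild} and \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The function $\chi(s)=E_\beta(-s^\beta)$ is completely monotone and nonconstant, hence smooth and strictly decreasing for $s>0$. We have $x(t)=\chi(t/t_m)$. Put $J=(\chi(2),\chi(1))$ and $c_0=\chi(2)-\chi(3)$.

Run the method with $\varphi=0$, and suppose that all errors are at most $c_0$. For $j\ge3m$, the first component of $U_j$ is then at most $\chi(2)$. So at most $(\kappa+3)m$ evaluation points have their first component in $J$. Divide $J$ into $2(\kappa+3)m$ equal open intervals. At least half of them contain no such component. Inside each of those, place a rescaled copy of a fixed nonnegative smooth bump, with height $c_1m^{-k}$. If $c_1$ is small enough, their sum $\varphi$ satisfies $|\varphi^{(j)}|\le1$ for $j\le k$. Moreover, $\int_J\varphi\ge cm^{-k}$.

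This $\varphi$ vanishes near every evaluation point. It also leaves the solution on $[0,t_m]$ unchanged, since $x(t)\ge\chi(1)$ there. The method therefore receives the same information for $\varphi$ as for $0$, and returns the same output. But $y=0$ for the zero function, whereas for $\varphi$ and $n\ge2m$,
\[
y(t_n)=\frac1{\Gamma(\beta)}\int_{t_m}^{2t_m}(t_n-s)^{\beta-1}\varphi(x(s))\dd s\ge\frac{t_n^{\beta-1}t_m}{\Gamma(\beta)\max_{[1,2]}|\chi'|}\int_J\varphi .
\]
For one of the two problems, the error at $t_n$ is at least half of this quantity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Condition (A2) follows from the mean value inequality. For (A3) we use Angenent's parameter trick \cite{Angenent}. Fix $T'<T$, and let $\mathcal Y$ be the space of bounded continuous functions $(0,T']\to X$. For small $|\tau|$, the function $u_\tau(t)=u(e^\tau t)$ solves $v=\Psi(\tau,v)$, where
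\[
\Psi(\tau,v)(t)=S(e^\tau t)u_0+\int_0^te^\tau P(e^\tau(t-s))f(e^\tau s,v(s))\dd s .
\]
By \eqref{eq:laplace}, $\tau\mapsto S(e^\tau\cdot)u_0$ is smooth with values in $\mathcal Y$, and $\tau\mapsto e^\tau P(e^\tau\cdot)$ is smooth with values in $L^1(0,T';\mathcal L(X))$. By the hypothesis on $f$, the map $\Psi$ is therefore $C^k$ near $(0,u)$. Its derivatives are bounded in terms of the stated quantities.

The $j$-th power of the Volterra operator $\partial_v\Psi(0,u)$ has norm at most $(CLT^\beta)^j/\Gamma(1+j\beta)$. So $I-\partial_v\Psi(0,u)$ has an inverse of norm at most $E_\beta(CLT^\beta)$. The implicit function theorem gives a $C^k$ branch of fixed points, which equals $u_\tau$ by uniqueness for Volterra equations with a Lipschitz nonlinearity.

Differentiating $u_\tau=\Psi(\tau,u_\tau)$ repeatedly at $\tau=0$ now bounds $(t\partial_t)^ju$ for $1\le j\le k$, independently of $T'$. The chain rule bounds $(t\partial_t)^jg$ for $0\le j\le k$, which is equivalent to (A3).
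\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delta}]
Let $\psi(v)=-\log(1-v)/v$. For $a>0$, let $\Pi_a(x)$ be the Taylor polynomial of degree $p-1$ of $\psi(ax/(1-x))$ at $x=0$. Put
\[
\delta(\zeta)=(1-\zeta)\,\Pi_a\Big(\frac{1-\zeta}{a+1-\zeta}\Big).
\]
For $x=(1-\zeta)/(a+1-\zeta)$ we have $ax/(1-x)=1-\zeta$. Hence $\delta(\zeta)=-\log\zeta+O((1-\zeta)^{p+1})$. If $|\zeta|\le1$, then $\operatorname{Re}(1-\zeta)\ge0$ and $|x|<1$. As $a\to0$, $\Pi_a=1+O(a)$ uniformly on $|x|\le1$. For small $a$, therefore, $\delta$ has no pole and no zero other than $1$ in the closed unit disc, and $|\arg\delta|\le\pi/2+O(a)<\theta$.
\end{proof}

\section{Conclusion}

Replacing pointwise correction terms by spline averages gives self-starting IMEX schemes of any order. Their error bounds are independent of the stiffness and require no knowledge of the singular exponents. For a $C^k$ nonlinearity, uniform order $q$ is attained with about $N^{(q-\beta)/(k-\beta)}$ correction terms, and it cannot be attained with asymptotically fewer. For a single non-stiff equation with known exponents, the fixed number of terms used in \cite{CZZK} remains sufficient.

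The results are theoretical, and we have not tested the schemes numerically. The constants depend on $T$ and on $p$, and we have not tracked this dependence. In particular, we leave open whether a power of $\log N$ correction terms suffices when $f$ is analytic.

\end{document}
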